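\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ww}{\mathsf{w}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
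\newtheorem{rmk}[thm]{Remark}

\title{The Isochronal Phase on All Long Time Scales:\\
Large Deviations, Quasi-Ergodicity, and Gaussian Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the isochronal phase of a stable pattern in a stochastic evolution equation with noise of amplitude $\sigma$. The pattern may move and the noise may be degenerate. Conditioning on survival of the pattern, we treat all times $t\gg\sigma^{-2}$. We give a necessary and sufficient condition for the occupation measure of the phase to converge. When the averaged phase diffusion is elliptic, we prove a large deviation principle with speed $\sigma^2t$. In that case we also show that the killed process has a spectral gap of order $\sigma^2$, for all sizes of the confining neighbourhood outside an exponentially small set, which cannot in general be removed. This gives a quasi-ergodic measure and an exact stochastic wave speed at fixed $\sigma$, together with a Berry--Esseen bound and an invariance principle with no upper limit on $t$. The results sharpen a theorem of Adams and MacLaurin. For $C^4$ vector fields they prove a conjecture of Giacomin, Poquet and Shapira on the phase diffusion of limit cycles.
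\end{abstract}

\section{Introduction}

This paper concerns the long-time wandering of waves, bumps and oscillations under weak noise. We consider
\begin{equation}\label{eq:SDE}
dX_t=\big(AX_t+N(X_t)\big)\,dt+\sigma B(X_t)\,dW_t
\end{equation}
in a Banach space $E$ of functions, where $W$ is a cylindrical Wiener process. Reaction-diffusion systems and neural field equations on periodic domains are of this form.

Let $\phi_t$ be the flow of \eqref{eq:SDE} with $\sigma=0$. A pattern is represented by a compact stable invariant manifold $\Gamma=\{\gamma_\alpha\}_{\alpha\in\cS}$, on which $\phi_t(\gamma_\alpha)=\gamma_{\theta_t\alpha}$. The \emph{isochron map} sends a point $x$ in the basin of $\Gamma$ to the unique $\pi(x)\in\cS$ with $\|\phi_t(x)-\gamma_{\theta_t\pi(x)}\|\to0$. The \emph{isochronal phase} and its occupation measure are
\[
\pi_t=\pi(X_t),\qquad L_t=\frac1t\int_0^t\delta_{\pi_s}\,ds .
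\]
We follow them until the time $\tau$ at which $X$ leaves a given neighbourhood of $\Gamma$.

Our starting point is a theorem of Adams \& MacLaurin \cite[Theorems B and 4.2]{AM}. It assumes that $\Gamma$ consists of fixed points and that the reduced diffusion on $\cS$ is elliptic, with stationary measure $P_*$. For $g\in C^2(\cS)$, $\epsilon>0$, small $\sigma$, and a tube $\Gamma_\delta$ of radius $\delta<\delta_\epsilon$, it gives
\begin{equation}\label{eq:AM}
\pr\big(|L_t(g)-P_*(g)|<\epsilon,\ t<\tau\big)\ge1-te^{-c\delta^2/\sigma^2}-e^{-C_\epsilon\sigma^2t}.
\end{equation}
Thus $L_t$ is close to $P_*$ for $\sigma^{-2}\ll t\ll e^{c\delta^2/\sigma^2}$. We determine exactly when such a law of large numbers holds, we identify the best constant $C_\epsilon$, and we find the size and law of the error at all times $t\gg\sigma^{-2}$.

Sections \ref{sec:results} and \ref{sec:lit} state the results and compare them with earlier work. Section \ref{sec:setup} lists the assumptions. Section \ref{sec:iso} constructs the isochron map and the averaged phase diffusion. Section \ref{sec:ldp} treats concentration and large deviations, and Section \ref{sec:gap} treats the spectral gap and fluctuations. The appendix contains two examples on sharpness.

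\subsection{Results}\label{sec:results}

The assumptions of Section \ref{sec:setup} are in force throughout. An open set $\cD\supset\Gamma$ is \emph{admissible} if $\bigcup_{t\ge0}\phi_t(\cD)$ is bounded and $\sup_{x\in\cD}\dist(\phi_t(x),\Gamma)\to0$. Thin tubes are admissible, and every compact subset of the basin lies in an admissible set. A set $K\supset\Gamma$ of initial conditions is \emph{interior} to $\cD$ if $\bigcup_{t\ge0}\phi_t(K)$ has positive distance from $E\setminus\cD$. Given such $\cD$ and $K$, let $\tau$ be the exit time from $\cD$ and put
\[
\pr^t_x=\pr_x(\,\cdot\mid t<\tau).
\]
The \emph{long-time limit} is the limit $\sigma\to0$, $\sigma^2t\to\infty$, taken uniformly in $x\in K$, with no other relation between $\sigma$ and $t$. By Lemma \ref{lem:confine}, the conditioning has no effect in this limit when $t\le e^{c/\sigma^2}$ with $c$ small.

In Theorem \ref{thm:limit} we show that $\theta_{-t}\pi_t$, observed at times $t=s/\sigma^2$, converges to a diffusion $Y_s$ on $\cS$. Its generator $\cA$ is the reduced generator of \cite{AM} averaged along $\theta$. We write $\bar g=\lim_{T\to\infty}T^{-1}\int_0^Tg\circ\theta_s\,ds$ for $g\in C(\cS)$, and define a random probability measure by $\bar L_T(g)=T^{-1}\int_0^T\bar g(Y_s)\,ds$. Measures carry the weak topology.

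\begin{main}\label{A}
Let $P_*$ be a probability measure on $\cS$. Then $L_t\to P_*$ in $\pr_x^t$-probability in the long-time limit if and only if $P_*$ is the only $\theta$-invariant stationary measure of $Y$.
\end{main}

For a limit cycle, a travelling wave on a circle, or a nonresonant invariant torus, this condition holds whatever the noise, and $P_*$ is uniform.

Define $I(\mu)=\infty$ if $\mu$ is not $\theta$-invariant. Otherwise let
\[
I(\mu)=\sup\Big\{-\int\frac{\cA f}{f}\,d\mu\ :\ f>0\text{ in the domain of the Feller generator of }Y\Big\}.
\]

\begin{main}\label{B}
For every closed set $F$ of probability measures, in the long-time limit,
\begin{equation}\label{eq:upper}
\limsup\frac1{\sigma^2t}\log\pr_x^t(L_t\in F)\le-\inf_FI .
\end{equation}
The matching bound
\begin{equation}\label{eq:lower}
\liminf\frac1{\sigma^2t}\log\pr_x^t(L_t\in O)\ge-\inf_OI
\end{equation}
holds for all open $O$ if and only if, for all open $O$,
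\begin{equation}\label{eq:lowerY}
\liminf_{T\to\infty}\frac1T\log\inf_{\alpha\in\cS}\pr_\alpha(\bar L_T\in O)\ge-\inf_OI .
\end{equation}
In particular it holds when $\cA$ is elliptic.
\end{main}

So, asymptotically, the exponent $C_\epsilon$ for the deviation probability in \eqref{eq:AM} can be any number below $\inf\{I(\mu):|\mu(g)-P_*(g)|\ge\epsilon\}$. It cannot exceed the same infimum taken with strict inequality.

Our main result holds at fixed $\sigma$. Let $\rho:E\to[0,\infty)$ be Lipschitz and vanish on $\Gamma$, and put $\cD_\delta=\{\rho<\delta\}$. Fix $0<\delta_-<\delta_+<\delta_*$ such that $\cD_{\delta_*}$ is admissible, and let $K$ be interior to $\cD_{\delta_-}$. The tubes of \cite{AM} correspond to $\rho(x)=\|x-\gamma_{\pi(x)}\|$ near $\Gamma$. Write $\|f\|_{BL}=\|f\|_\infty+\Lip f$.

\begin{main}\label{C}
Suppose $\cA$ is elliptic. There are $c,C>0$ and, for each small $\sigma$, a set $\mathcal E_\sigma$ of Lebesgue measure at most $e^{-c/\sigma^2}$ with the following property. Let $\cD=\cD_\delta$ with $\delta\in[\delta_-,\delta_+]\setminus\mathcal E_\sigma$. Then there are probability measures $\nu_\sigma$ on $\overline{\cD}$ and $P_\sigma$ on $\cS$ such that, for all $x\in K$, all $t,\epsilon>0$, and all real $f$ on $E$ and $g$ on $\cS$ with $\|f\|_{BL},\|g\|_{BL}\le1$:
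\begin{enumerate}[(i)]
\item $|\E_x^tf(X_t)-\nu_\sigma(f)|\le Ce^{-c\sigma^2t}$.
\item $\pr_x^t\big(|L_t(g)-P_\sigma(g)|>\epsilon\big)\le Ce^{-c\epsilon^2\sigma^2t}$.
\item If $\bar g$ is not constant, there are numbers $v_\sigma\to v>0$ such that, for $\sigma<\sigma_g$,
\[
\sup_{y\in\R}\Big|\pr_x^t\Big(\sqrt{\sigma^2t/v_\sigma}\,\big(L_t(g)-P_\sigma(g)\big)\le y\Big)-\int_{-\infty}^y\frac{e^{-s^2/2}}{\sqrt{2\pi}}\,ds\Big|\le\frac{C_g}{\sqrt{\sigma^2t}} .
\]
\item $P_\sigma\to P_*$ as $\sigma\to0$. If $N,B,g$ are smooth and $\theta$ is trivial or periodic, then $P_\sigma(g)=P_*(g)+O(\sigma^2)$.
\end{enumerate}
\end{main}

The variance $v$ is given in \eqref{eq:mv}. Ellipticity is required only along $\cS$ and only after averaging, so the noise may have finite rank. Appendix \ref{app} shows that the order $\sigma^2$ in (iv) is attained. In that example $P_*$ can replace $P_\sigma$ in the central limit theorem exactly when $t\ll\sigma^{-6}$. The appendix also shows that $\mathcal E_\sigma$ cannot be omitted for general $\rho$. We do not know whether it can be omitted for the particular tubes of \cite{AM}.

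\begin{maincor}\label{D}
Let $\cS=\mathbb S^1$, let $\theta$ be the rotation with speed $c_0\in\R$, and let $\overline\pi_t\in\R$ be the continuous lift of $\pi_t$. Write $\cA=\mathcal V\partial_\alpha+\frac12\mathcal H\partial_\alpha^2$ and suppose $\mathcal H>0$. In the setting of Theorem \ref{C}, the speed
\[
c_\sigma=\lim_{t\to\infty}t^{-1}\E_x^t[\overline\pi_t-\overline\pi_0]
\]
exists and does not depend on $x\in K$. It satisfies $c_\sigma=c_0+\sigma^2P_*(\mathcal V)+o(\sigma^2)$, and the error is $O(\sigma^4)$ if $N$ and $B$ are smooth. In the long-time limit, the law under $\pr_x^t$ of
\[
\Big(\frac{\overline\pi_{st}-\overline\pi_0-c_\sigma st}{\sigma\sqrt t}\Big)_{s\in[0,1]}
\]
converges to that of a Brownian motion with positive variance. For an arbitrary admissible $\cD$, the same convergence holds under $\pr_x$, with a speed $c_\sigma$ having the same expansion, whenever $\pr_x(t<\tau)\to1$.
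\end{maincor}

\subsection{Literature}\label{sec:lit}

Diffusion limits on an attracting manifold at times of order $\sigma^{-2}$ go back to Katzenberger \cite{Kat} and, for SPDE, to Funaki \cite{Fun}. See \cite{EFHP} for a recent application. Theorem \ref{thm:limit} is a variant of these results and serves here as a tool. Laws of large numbers for the phase of stationary patterns on exponentially long times are due to MacLaurin \cite{Mac} and Adams \& MacLaurin \cite{AM}. The division of time into blocks of length $O(\sigma^{-2})$ in Section \ref{sec:ldp} follows \cite{AM}. Kuehn \& van Winden \cite{KvW} prove synchronization of pulses in a similar window.

For finite-dimensional limit cycles, Giacomin, Poquet \& Shapira \cite{GPS} prove a Brownian limit at times of order $\sigma^{-2}$ and a law of large numbers up to exponential times. In \cite[Section 2.4]{GPS} they conjecture that diffusion remains visible on longer scales, such as $\sigma^{-\beta}$ for any $\beta>2$, once a $\sigma$-dependent drift is subtracted. They note that their argument reaches $\beta$ slightly above $2$. Corollary \ref{D} proves the conjecture for $C^4$ vector fields (they assume $C^2$), and covers infinite dimensions and arbitrarily long times. For travelling waves on unbounded domains, which we do not treat, van den Bosch, Hamster \& Hupkes \cite{BHH} justify expansions in $\sigma$ of the speed conditioned on a stability event.

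Adams \cite{Ad} constructs quasi-stationary and quasi-ergodic measures for reaction-diffusion equations with additive, invertible noise of any size. That argument uses compactness and the strong Feller property. Neither is available here, and we need estimates that are uniform in $\sigma$. Champagnat, Strickler \& Villemonais \cite{CSV} obtain Wasserstein convergence of conditioned laws when the killing rate is Lipschitz, which excludes killing at a boundary. Conditional limit theorems for open dynamical systems are proved in \cite{AFGNV}. The joint small-noise, long-time large deviation principles of \cite{BGL,BZ,BC} have speed $t/\sigma^2$, and so do not resolve the deviations along $\Gamma$ described by Theorem \ref{B}.

Several ideas in Section \ref{sec:gap} are borrowed. Coupling through a Girsanov shift is the method of \cite{HM,HMS}. Our function space is modelled on Keller's spaces of generalized bounded variation \cite{Kel} and on bracketing by regular functions \cite{DDT}. Discarding a small set of radii to obtain a regular boundary is a device from smooth ergodic theory \cite{LS}. The two-norm perturbation argument is in the spirit of \cite{KL}, and the passage from a spectral gap to limit theorems is classical \cite{HH,Hw}. Our contribution is a coupling at the correct rate $\sigma^2$, and a space on which it controls killing at a boundary uniformly in $\sigma$.

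\section{Setup}\label{sec:setup}

Let $W$ be a cylindrical Wiener process on a separable Hilbert space $H$, and let $E$ be a separable Banach space continuously embedded in $H$. We write $\|\cdot\|$ for the norm of $E$ and for the supremum norm of a path, and $\|\cdot\|_p$ for the corresponding $L^p(\Omega)$ norm.

\begin{enumerate}[label=\textbf{\Alph*.}]
\item $A$ generates a $C_0$-semigroup on $H$ which restricts to a $C_0$-semigroup on $E$. The map $N:E\to E$ is $C^4$, and $N,DN,\dots,D^4N$ are bounded on bounded sets.

\item $\cS$ is a compact connected Riemannian manifold without boundary, $\gamma:\cS\to E$ is a smooth embedding, and $\phi_t(\gamma_\alpha)=\gamma_{\theta_t\alpha}$ for a flow $(\theta_t)_{t\in\R}$ of isometries.

\item There are $c,C>0$ such that for all $t\ge0$, $\alpha\in\cS$ and $y\in E$,
\[
\|D\phi_t(\gamma_\alpha)y\|\le C\|y\|,\qquad
\dist\big(D\phi_t(\gamma_\alpha)y,\,T_{\phi_t(\gamma_\alpha)}\Gamma\big)\le Ce^{-ct}\|y\| .
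\]

\item $B$ maps $E$ into a Banach space $\mathfrak B$ continuously embedded in $L(H)$, and is Lipschitz on bounded sets. The norm of $\Sigma\mapsto e^{tA}\Sigma$, as a map from $\mathfrak B$ to the Hilbert--Schmidt operators, is locally square integrable in $t$. There is $p_0\ge4$ such that for $\ell>0$, $p\ge p_0$, and every continuous adapted $\mathfrak B$-valued process $\Sigma$ on $[0,\ell]$ with $\|\Sigma\|_p<\infty$, the process $\cI(\Sigma)_t=\int_0^te^{(t-s)A}\Sigma_s\,dW_s$ is continuous in $E$ and
\begin{equation}\label{eq:max}
\|\cI(\Sigma)\|_p\le C_\ell\sqrt p\,\|\Sigma\|_p .
\end{equation}
\end{enumerate}
We call $N$ or $B$ \emph{smooth} if its derivatives of all orders exist and are bounded on bounded sets.

The closure $\G$ of $\{\theta_t\}$ in the isometry group of $\cS$ is a torus, and $\bar g=\int_\G g\circ R\,dR$ for its Haar measure. By the Mostow--Palais embedding theorem we may assume that $\cS\subset\R^m$ and that $\G$ acts by orthogonal matrices.

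Our results concern $X$ only until it leaves a bounded set. We therefore compose $N$ and $B$ with the radial retraction onto a large ball, which makes them bounded and globally Lipschitz. For small $\sigma$, \eqref{eq:max} and the contraction principle then give a unique mild solution, which is a continuous strong Markov process.

\begin{rmk}
The isometry and stability conditions are contained in Assumption D of \cite{AM}. That assumption makes the linearized flow carry an orthonormal tangent frame to an orthonormal tangent frame, and decay in the remaining directions. Two of our hypotheses differ from theirs. First, \eqref{eq:max} replaces their summability condition and their assumed exit-time estimate. Second, we ask for four derivatives of $N$ rather than three. The fourth serves only to make $D^2\pi$ Lipschitz, and a Lipschitz bound of this kind is also used in \cite[Lemma 4.5]{AM}.
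\end{rmk}

\subsection{Applications}

For reaction-diffusion systems on the circle with space-time white noise, take $H=L^2$, $E=C(\mathbb T;\R^n)$ and $A=\partial_\xi^2$, and let $\mathfrak B$ consist of multiplications by continuous matrix functions. The factorization method \cite[Section 5.3]{DPZ} gives \eqref{eq:max}. Indeed, put $F_s=\int_0^s(s-r)^{-1/5}e^{(s-r)A}\Sigma_r\,dW_r$. Since $r^{-2/5-1/2}$ is integrable at $0$, Burkholder's inequality gives $\|F_s(\xi)\|_p\le C\sqrt p\,\|\Sigma\|_p$. For $p\ge10$, H\"older's inequality gives $\|\cI(\Sigma)\|\le C\|F\|_{L^p([0,\ell]\times\mathbb T)}$.

The same method works for any $C_0$-semigroup if $E$ is a Hilbert space and $\mathfrak B$ is the space of Hilbert--Schmidt operators from $H$ to $E$. With $E$ a Sobolev algebra, this covers neural field and FitzHugh--Nagumo equations with coloured or finite-rank noise. It also covers ordinary SDE.

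\section{The Isochron Map \& the Averaged Phase Diffusion}\label{sec:iso}

We first obtain uniform bounds on the isochron map.

\begin{lemma}\label{lem:iso}
Small neighbourhoods of $\Gamma$ are admissible. If $U$ is admissible, so is a small uniform neighbourhood $U^+$ of $\hat U=\bigcup_{t\ge0}\phi_t(U)$. On an admissible set $U$ the isochron map exists, has three bounded derivatives, and satisfies $\pi\circ\phi_t=\theta_t\circ\pi$ and
\begin{equation}\label{eq:iso}
\|\phi_t-\gamma\circ\theta_t\circ\pi\|_{C^3(U)}\le Ce^{-ct}.
\end{equation}
If $N$ is smooth, the same holds with any number of derivatives.
\end{lemma}

\begin{proof}
By Assumption C and Taylor's formula, there is $t_0$ such that $\phi_{t_0}$ at least halves the distance to $\Gamma$ of all nearby points. Together with Gr\"onwall's inequality on bounded time intervals, this proves the first two claims. It also gives $\dist(\phi_t(x),\Gamma)\le Ce^{-ct}$ on $U^+$.

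By compactness and the Hahn--Banach theorem, some bounded linear map from $E$ to a Euclidean space embeds $\Gamma$. Composing it with the nearest point projection gives a smooth map $\beta$ from a neighbourhood of $\Gamma$ to $\cS$, with bounded derivatives and $\beta(\gamma_\alpha)=\alpha$. For large integers $n$ let $\beta_n=\theta_{-n}\circ\beta\circ\phi_n$. Since $\beta\circ\phi_1-\theta_1\circ\beta$ vanishes on $\Gamma$, we have $|\beta_{n+1}-\beta_n|\le Ce^{-cn}$ on $U^+$. The limit $\pi$ therefore satisfies \eqref{eq:iso} in the supremum norm. As $\theta_t$ is an isometry, the asymptotic phase is unique, and so $\pi\circ\phi_t=\theta_t\circ\pi$.

The operator $D\phi_n(x)$ is the product of the operators $D\phi_1(\phi_k(x))=D\phi_1(\gamma_{\theta_k\pi(x)})+O(e^{-ck})$, $k<n$. By Assumption C and the discrete Gr\"onwall inequality, all products of consecutive factors are uniformly bounded. The chain rule and induction on $j$ then show that $D^j\phi_n$, and hence $D^j\beta_n$, grow at most polynomially in $n$ for $j\le4$. At the centre of a ball of radius $r$, Taylor's formula gives
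\[
\|D^jf\|\le C\big(r^{-j}\sup\|f\|+r^{4-j}\sup\|D^4f\|\big),\qquad j\le3.
\]
Apply this with $r$ proportional to $e^{-cn/4}$ to $f=\beta_{n+1}-\beta_n$ and to $f=\phi_n-\gamma\circ\theta_n\circ\beta_n$. Both are exponentially small in $C^3$ near $\hat U$. This gives the regularity of $\pi$ and \eqref{eq:iso} at integer times. Composing with $\phi_s$, $s\in[0,1]$, gives the other times. For smooth $N$, use more derivatives in the interpolation.
\end{proof}

Fix an admissible set $U$. The lemma applies to a uniform neighbourhood of $U^+$, so its derivative bounds give Lipschitz bounds on $U^+$. We extend $\pi$ from $U^+$ to a bounded Lipschitz map $E\to\R^m$.

Fix a step length $\ell>0$. For $w\in C([0,\ell];E)$, let $\Phi(x,w)$ be the solution $y$ of
\[
y_t=e^{tA}x+\int_0^te^{(t-s)A}N(y_s)\,ds+w_t .
\]
The map $\Phi$ is Lipschitz. On $[0,\ell]$ we have $X=\Phi(x,\sigma Z)$, where $Z=\cI(B(X))$ satisfies $\E Z=0$ and $\|Z\|_p\le C\sqrt p$. Hence $\|Z\|$ has Gaussian tails, and
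\begin{equation}\label{eq:tail}
\pr_x\Big(\sup_{s\le\ell}\|X_s-\phi_s(x)\|\ge r\Big)\le Ce^{-cr^2/\sigma^2}.
\end{equation}

\begin{lemma}\label{lem:confine}
For $r>0$ there are $t_r,c>0$ such that, for small $\sigma$ and all $x\in U$, $t\ge0$, the following holds with probability at least $1-(1+t)e^{-c/\sigma^2}$:
\[
\|X_s-\phi_s(x)\|<r\ \text{ for }s\le t_r,\qquad\dist(X_s,\Gamma)<r\ \text{ for }t_r\le s\le t .
\]
If $K$ is interior to an admissible $\cD$, there is $c>0$ such that, for small $\sigma$ and all $x\in K$, $t\ge0$,
\begin{equation}\label{eq:survive}
\pr_x(t<\tau)\ge\big(1-e^{-c/\sigma^2}\big)^{1+t}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $U$ contains the $r$-neighbourhood of $\Gamma$. Choose $t_r\ge1$ with $\dist(\phi_s(x),\Gamma)<r/2$ for $s\ge t_r$ and $x\in U$. Apply \eqref{eq:tail} with radius $r/2$ on each interval $[kt_r,(k+2)t_r]$, and add the probabilities.

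For \eqref{eq:survive}, enlarge $K$ to contain a neighbourhood of $\Gamma$, as the stability of $\Gamma$ allows. For small $r$, the first part gives $\pr_x(t_r<\tau,\,X_{t_r}\in K)\ge1-e^{-c/\sigma^2}$ on $K$. Now use the Markov property.
\end{proof}

\subsection{One Step of the Phase}

We expand the phase in the noise over one step, which avoids any It\^o formula for $\pi$. Put
\[
\Pi(x,w)=\theta_{-\ell}\,\pi\big(\Phi(x,w)_\ell\big),\qquad\Pi_j(x)=D_w^j\Pi(x,0),\qquad\mathcal R(x,w)=\Pi(x,w)-\pi(x)-\Pi_1(x)w .
\]
On a uniform neighbourhood of $\hat U\times\{0\}$, the maps $\Phi$ and $\Pi$ have three bounded derivatives, and $\Pi(x,0)=\pi(x)$. For $x,y\in\hat U$ and any paths $w,w'$, write $\bar w=\|w\|+\|w'\|$ and $\eta=\bar w\|x-y\|+\|w-w'\|$. Then
\begin{align}
|\mathcal R(x,w)-\tfrac12\Pi_2(x)[w,w]|&\le C\|w\|^3,\label{eq:T1}\\
|\mathcal R(x,w)-\mathcal R(y,w')|&\le C\bar w\eta,\label{eq:T2}\\
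\|\Phi(x,w)-\Phi(y,w')-\phi_\cdot(x)+\phi_\cdot(y)\|&\le C\eta.\label{eq:T3}
\end{align}
For small paths these follow from Taylor's formula. For the remaining paths they follow from the global Lipschitz bounds on $\Phi$ and $\Pi$.

For deterministic $\Sigma$ and $h\in L^2(0,\ell;H)$, let
\[
\cJ(\Sigma,h)_t=\int_0^te^{(t-s)A}\Sigma_sh_s\,ds=\E\Big[\cI(\Sigma)_t\int_0^\ell\langle h,dW\rangle\Big].
\]
By \eqref{eq:max}, $\|\cJ(\Sigma,h)\|\le C\|\Sigma\|\,\|h\|_{L^2}$. With $Z^x=\cI(B(\phi_\cdot(x)))$, define
\[
\cB(x)h=\Pi_1(x)\cJ\big(B(\phi_\cdot(x)),h\big),\qquad a_\ell(x)=\frac1\ell\cB(x)\cB(x)^*,\qquad b_\ell(x)=\frac1{2\ell}\E\,\Pi_2(x)[Z^x,Z^x].
\]
These are bounded and Lipschitz on $\hat U$. The range of $\cB(x)$ lies in $T_{\pi(x)}\cS$, and $\cB(x)\cB(x)^*$ is the covariance of the Wiener integral $\Pi_1(x)Z^x$.

Let $\xi=\theta_{-\ell}\pi(X_\ell)-\pi(x)$. We have $\E Z=0$, and $\|Z-Z^x\|_p\le C_p\sigma$ by \eqref{eq:max}. So \eqref{eq:T1} gives, uniformly in $x\in\hat U$,
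\begin{equation}\label{eq:moments}
\E_x\xi=\sigma^2\ell\,b_\ell(x)+O(\sigma^3),\qquad\E_x\xi\xi^{\mathsf T}=\sigma^2\ell\,a_\ell(x)+O(\sigma^3).
\end{equation}
Also $\E_x\sup_{s\le\ell}|\theta_{-s}\pi(X_s)-\pi(x)|^4\le C\sigma^4$.

Let $\G_\ell$ be the closed group generated by $\theta_\ell$. For $\alpha\in\cS$ put
\[
\bar b(\alpha)=\int_{\G_\ell}R^{-1}b_\ell(\gamma_{R\alpha})\,dR,\qquad\bar a(\alpha)=\int_{\G_\ell}R^{-1}a_\ell(\gamma_{R\alpha})R\,dR,
\]
and let $\cA f=\bar b\cdot\nabla f+\frac12\operatorname{tr}(\bar a\nabla^2f)$. We call $\cA$ \emph{elliptic} if $\bar a(\alpha)$ is positive definite on $T_\alpha\cS$ for every $\alpha$.

\begin{thm}\label{thm:limit}
The operator $\cA$ generates a Feller diffusion $Y$ on $\cS$. It does not depend on $\ell$ and it commutes with $\G$. Let $\sigma\to0$, with initial conditions $x_\sigma\in U$ such that $\pi(x_\sigma)\to\alpha$. Then $Y^\sigma_s=\theta_{-s/\sigma^2}\pi(X_{s/\sigma^2})$ converges in law, locally uniformly in $s$, to $Y$ started at $\alpha$. Jointly with this, $L_{T/\sigma^2}$ converges in law to $\bar L_T$ for each $T>0$.
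\end{thm}

\begin{proof}
The drift $\bar b$ is Lipschitz. Also $\bar a=\bar\cB\bar\cB^*$, where $\bar\cB(\alpha)h=\ell^{-1/2}\int_{\G_\ell}R^{-1}\cB(\gamma_{R\alpha})h(R)\,dR$ is Lipschitz in $\alpha$. After Lipschitz extension of $\bar b$ and $\bar\cB$ to $\R^m$, the martingale problem for $\cA$ is well posed and its solution is Feller.

Fix $T$ and a small $r$. The interval $[0,t_r]$ is negligible on the slow scale. By Lemma \ref{lem:confine}, stopping $X$ when it afterwards leaves the $r$-neighbourhood of $\Gamma$ changes its law on $[0,T/\sigma^2]$ by $o(1)$. Let $y_k=\theta_{-k\ell}\pi(X_{k\ell})$. By \eqref{eq:moments} and Burkholder's inequality, $\E|y_k-y_j|^4\le C_T(\sigma^2|k-j|)^2$. With the fourth moment bound within a step, this shows that $Y^\sigma$ is tight. Its limit points take values in $\cS$.

For $f\in C_b^3(\R^m)$, \eqref{eq:moments} shows that the conditional mean of $f(y_{k+1})-f(y_k)$ is $\sigma^2\ell\,[F(\theta_{k\ell},y_k)+O(r+\sigma)]$, where
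\[
F(R,y)=R^{-1}b_\ell(\gamma_{Ry})\cdot\nabla f(y)+\tfrac12\operatorname{tr}\big(R^{-1}a_\ell(\gamma_{Ry})R\,\nabla^2f(y)\big).
\]
Translation by $\theta_\ell$ is uniquely ergodic on $\G_\ell$. So the average of $F(\theta_{k\ell},y)$ over any $n$ consecutive values of $k$ tends to $\cA f(y)$ as $n\to\infty$, uniformly. Over $n$ steps, $y_k$ moves by $O(n\sigma)$ in mean. Sum over blocks of $n$ steps, and let $\sigma\to0$, then $n\to\infty$ and $r\to0$. This shows that every limit point solves the martingale problem, and proves the convergence.

The process $Y^\sigma$ does not involve $\ell$, so neither does $\cA$. By construction $\cA$ commutes with $\theta_\ell$. As $\ell$ is arbitrary, it commutes with $\G$. Finally, $L_{T/\sigma^2}(g)=T^{-1}\int_0^Tg(\theta_{s/\sigma^2}Y_s^\sigma)\,ds$. Freezing $Y^\sigma$ on short intervals shows that this differs from $T^{-1}\int_0^T\bar g(Y_s^\sigma)\,ds$ by $o(1)$ in probability.
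\end{proof}

Since $x_\sigma$ is arbitrary and $\cS$ is compact, the convergence is uniform in the initial condition.

\begin{rmk}
Suppose the It\^o formula of \cite{AM} applies, with bounded continuous coefficients. Let $\cA_0f(\alpha)=\frac12\sum_kD^2(f\circ\pi)(\gamma_\alpha)[B(\gamma_\alpha)e_k,B(\gamma_\alpha)e_k]$, where $(e_k)$ is an orthonormal basis of $H$. Comparing that formula with \eqref{eq:moments} gives $\cA f=\int_\G\cA_0(f\circ R^{-1})\circ R\,dR$. For a manifold of fixed points, $\cA=\cA_0$, and our $P_*$ is the measure of \cite{AM}.
\end{rmk}

\section{Concentration \& Large Deviations of the Isochronal Phase}\label{sec:ldp}

In this section $U=\cD$, and we enlarge $K$ to contain a neighbourhood of $\Gamma$. By \eqref{eq:survive}, $\log\pr_x(t<\tau)=o(\sigma^2t)$ in the long-time limit. We may therefore replace $\pr_x^t$ by $\pr_x(\,\cdot\,;t<\tau)$ in Theorem \ref{B}.

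\begin{proof}[Proof of Theorem \ref{B}]
\emph{Upper bound.} Let $\mathcal G$ be the set of functions $g=V+f_1-\bar f_1$, where $f_1\in C(\cS)$ and $V=-\cA f/f$ with $f>0$ in the domain of $\cA$. Then $I(\mu)=\sup_{g\in\mathcal G}\mu(g)$ for all $\mu$, and $\bar g=\bar V$. The process $f(Y_T)\exp\int_0^TV(Y_s)\,ds$ is a martingale, and $RY$ is an $\cA$-diffusion for each $R\in\G$. By Jensen's inequality,
\[
\E_\alpha e^{T\bar L_T(g)}\le\int_\G\E_{R\alpha}\,e^{\int_0^TV(Y_s)ds}\,dR\le\frac{\max f}{\min f}=:C_f .
\]
For fixed $T$ and small $\sigma$, Theorem \ref{thm:limit} gives $\sup_{x\in\cD}\E_x[\exp(TL_{T/\sigma^2}(g));T/\sigma^2<\tau]\le2C_f$. By the Markov property,
\[
\E_x\big[e^{\sigma^2tL_t(g)};t<\tau\big]\le e^{T\|g\|_\infty}(2C_f)^{\sigma^2t/T}.
\]
Since $T$ is arbitrary, the left side is at most $e^{o(\sigma^2t)}$. If $\kappa<\inf_FI$, finitely many open sets $\{\mu:\mu(g)>\kappa\}$ with $g\in\mathcal G$ cover the compact set $F$. Markov's inequality now gives \eqref{eq:upper}.

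\emph{Lower bound.} Assume \eqref{eq:lowerY}. Take $\mu\in O$ with $I(\mu)<\infty$, and $\epsilon>0$. In the bounded Lipschitz metric, let $O'$ be an open ball about $\mu$ such that the ball of twice the radius lies in $O$. By \eqref{eq:lowerY}, Theorem \ref{thm:limit} and Lemma \ref{lem:confine}, there is $T$ such that, for small $\sigma$,
\[
\inf_{x\in K}\pr_x\big(L_{T/\sigma^2}\in O',\ T/\sigma^2<\tau,\ X_{T/\sigma^2}\in K\big)\ge e^{-T(I(\mu)+\epsilon)} .
\]
Impose this event on $\lceil\sigma^2t/T\rceil$ consecutive blocks. Then $t<\tau$, and since $O'$ is convex, $L_t\in O$ once $\sigma^2t$ is large. This gives \eqref{eq:lower}.

Conversely, assume \eqref{eq:lower}, and apply it to $O'$ with $x=\gamma_\alpha$ and $t=T/\sigma^2$. Letting $\sigma\to0$ with $T$ large and fixed gives $\pr_\alpha(\bar L_T\in\overline{O'})\ge e^{-T(I(\mu)+\epsilon)}$ for all $\alpha$. This is \eqref{eq:lowerY}.

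If $\cA$ is elliptic, $Y$ has a continuous positive transition density. The theorem of Donsker and Varadhan states that the occupation measures of such a process on a compact space satisfy the large deviation principle, uniformly in the starting point, with rate $\sup_f(-\int\cA f/f\,d\mu)$; see \cite{DV} and \cite[Section 4.2]{DS}. Averaging over $\G$ is continuous and fixes $\theta$-invariant measures, so \eqref{eq:lowerY} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The function $I$ is nonnegative and lower semicontinuous. If $I(\mu)=0$, then $\mu$ is $\theta$-invariant. Testing with $1+\epsilon f$ for small $\epsilon$ of either sign gives $\mu(\cA f)=0$, so $\mu$ is also stationary. If $P_*$ is the only such measure, then $\inf_FI>0$ for each closed $F$ not containing $P_*$, and \eqref{eq:upper} gives the convergence.

Conversely, suppose $L_t\to P_*$. Taking $t=T/\sigma^2$ and letting $\sigma\to0$ first shows that $\E_\alpha\bar L_T(g)\to P_*(g)$ as $T\to\infty$, uniformly in $\alpha$. If $\mu$ is $\theta$-invariant and stationary, then $\int\E_\alpha\bar L_T(g)\,\mu(d\alpha)=\mu(g)$, so $\mu=P_*$. At least one such $\mu$ exists, because any stationary measure can be averaged over $\G$.
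\end{proof}

\section{Quasi-Ergodicity \& Fluctuations of the Isochronal Phase}\label{sec:gap}

We now work in the setting of Theorem \ref{C}, with $U=\cD_{\delta_*}$, and fix a point $o\in\Gamma$.

To treat winding together with time averages, fix a smooth closed $\theta$-invariant one-form $\omega$ on $\cS$. We take $\omega=d\alpha$ on the circle, and $\omega=0$ is allowed in general. Let $\ww_t$ be the integral of $\omega$ along the path $(\theta_{-s}\pi_s)_{s\le t}$. Since $\omega$ is closed, this is defined for continuous paths. Since $\omega$ is invariant, $\ww$ is an additive functional of $X$ until $X$ leaves $U$. For real $g$ and $u$ with $\|g\|_{BL}\le1$ and $|u|\le1$, put
\[
S_t=\sigma^2\int_0^tg(\pi_s)\,ds+u\ww_t .
\]

\begin{thm}\label{thm:master}
There are $z_*>0$ and sets $\mathcal E_\sigma$ as in Theorem \ref{C} such that the following holds for small $\sigma$ and $\delta\in[\delta_-,\delta_+]\setminus\mathcal E_\sigma$. There is a holomorphic function $\lambda_\sigma$ on $\{|z|<z_*\}$, with $\lambda_\sigma(0)=0$ and $|\lambda_\sigma|\le C$, such that
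\begin{equation}\label{eq:master}
\E_x^t\,e^{zS_t}=\exp\big(\sigma^2t\,\lambda_\sigma(z)+O(|z|)\big),\qquad x\in K,\quad t\ge0,\quad|z|<z_* .
\end{equation}
The error is holomorphic in $z$. All constants are independent of $\sigma,\delta,x,t,g,u$.
\end{thm}

The proof has three parts. A coupling shows that smoothly killed transition operators contract Lipschitz constants. We then build a space on which killing at the boundary has the same property. Finally, Theorem \ref{thm:limit} shows that a power of the killed operator is close to a rank-one projection. We begin with a moment bound.

\begin{lemma}\label{lem:wind}
Let $T,p>0$, and let $\ww_*$ be the supremum of $|\ww_t|$ over times $t\le T/\sigma^2$ before the exit from $U$. Then $\E_xe^{p\ww_*}\le C_{T,p}$ for small $\sigma$ and all $x\in U$.
\end{lemma}

\begin{proof}
Fix $r$ so small that $\omega$ has uniformly bounded primitives on balls of radius $r$. Let $T_0=0$, and let $T_{j+1}$ be the first time after $T_j$ at which $\theta_{-t}\pi_t$ has moved by $r$. Set $T_{j+1}=\infty$ if $X$ leaves $U$ first. If $\mathcal N$ counts the $j\ge1$ with $\sigma^2T_j\le T$, then $\ww_*\le C(1+\mathcal N)$.

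Let $\epsilon>0$. By the tightness in Theorem \ref{thm:limit}, there is $\lambda$ with $\sup_{x\in U}\E_xe^{-\lambda\sigma^2T_1}\le\epsilon$ for small $\sigma$. The strong Markov property gives $\pr_x(\mathcal N\ge j)\le e^{\lambda T}\epsilon^j$. Take $\epsilon<e^{-pC}$.
\end{proof}

\subsection{A Coupling at Rate $\sigma^2$}

Splitting a step of integer length $\ell$ into unit steps in \eqref{eq:moments} gives
\[
\ell\,a_\ell(x)=\sum_{k<\ell}\theta_{-k}\,a_1(\phi_k(x))\,\theta_k .
\]
Hence $a_\ell(x)\to\bar a(\pi(x))$ as $\ell\to\infty$, uniformly on $U$. By ellipticity, for large $\ell$ the matrix $\cB(x)\cB(x)^*=\ell a_\ell(x)$ dominates the orthogonal projection onto $T_{\pi(x)}\cS$. By \eqref{eq:iso}, for large $\ell$ the map $\phi_\ell-\gamma\circ\theta_\ell\circ\pi$ has Lipschitz constant at most $\frac14$ on $U$. Fix such an $\ell$ and use it as the unit of time. This changes only the constants in Theorem \ref{thm:master}.

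Short chords of $\cS$ are almost tangent. So there is $r_0>0$ such that, for $x,y\in U$ with $\|x-y\|\le r_0$ and $\dd=\pi(x)-\pi(y)$,
\begin{equation}\label{eq:step}
\|\phi_1(x)-\phi_1(y)\|\le C|\dd|+\tfrac14\|x-y\|,\qquad\langle\dd,\cB(y)\cB(y)^*\dd\rangle\ge\tfrac12|\dd|^2 .
\end{equation}
Fix $\delta_1\in(\delta_+,\delta_*)$. Decrease $r_0$ so that $r_0\Lip\rho<\delta_*-\delta_1$, and so that $\pi(x)$ and $\pi(y)$ are closer than the injectivity radius of $\cS$.

Let $X$ start at $x\in U$. Let $\tilde X$ start at $y\in U$ and solve \eqref{eq:SDE} with $dW$ replaced by $dW+h\,dt$, where $h$ is defined as follows. Put $\ee_k=\|X_k-\tilde X_k\|$ and $\dd_k=\pi(X_k)-\pi(\tilde X_k)$. Let $\zeta$ be the first integer $k\ge0$ at which $\ee_k>r_0$ or one of the two processes is outside $U$. On $[k,k+1)$, let
\[
h=\kappa\sigma\,\cB(\tilde X_k)^*\dd_k\ \text{ if }k<\zeta,\qquad h=0\ \text{ otherwise}.
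\]
Finally put $\ee_*=\sup_{t\le\zeta}\|X_t-\tilde X_t\|$.

\begin{lemma}\label{lem:couple}
There are $\kappa,C$ such that, for small $\sigma$ and all $x,y\in U$,
\[
\E[\ee_k^2;k\le\zeta]\le Ce^{-\sigma^2k}\ee_0^2,\qquad\E\,\ee_*^2+\E\int_0^\infty\|h\|_H^2\,dt\le C\ee_0^2 .
\]
\end{lemma}

\begin{proof}
Consider the first step, with $\zeta>0$. We assume $\kappa\sigma\le1$, and constants do not depend on $\kappa$ until it is chosen. Then $\|h\|_{L^2}\le C\ee_0$. We have $X=\Phi(x,w)$ and $\tilde X=\Phi(y,w')$, where
\[
w=\sigma\cI(B(X)),\qquad w'=\sigma\cI(B(\tilde X))+\sigma\cJ(B(\tilde X),h).
\]
For $p=p_0$, \eqref{eq:max} gives $\|\bar w\|_p\le C\sigma$ and $\|w-w'\|_p\le C\sigma(\ee_0+\|w-w'\|_p)$. Hence $\|\eta\|_p\le C\sigma\ee_0$ for small $\sigma$, with $\eta$ as in \eqref{eq:T2}. Now
\[
\theta_{-1}\dd_1-\dd_0=\Pi_1(x)w-\Pi_1(y)w'+\mathcal R(x,w)-\mathcal R(y,w').
\]
The stochastic convolutions have mean zero, and $\E\|\tilde X-\phi_\cdot(y)\|\le C\sigma$. With \eqref{eq:T2}, this gives
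\begin{equation}\label{eq:dstep}
\E[\theta_{-1}\dd_1-\dd_0]=-\kappa\sigma^2\cB(y)\cB(y)^*\dd_0+O(\sigma^2\ee_0),\qquad\E|\theta_{-1}\dd_1-\dd_0|^2\le C\sigma^2\ee_0^2 .
\end{equation}
By \eqref{eq:T3} and \eqref{eq:step},
\begin{equation}\label{eq:estep}
\ee_1\le C|\dd_0|+\tfrac14\ee_0+C\eta,\qquad\sup_{t\le1}\|X_t-\tilde X_t\|\le C(\ee_0+\eta).
\end{equation}
Use \eqref{eq:step} again, and $|\dd_0|\le C\ee_0$. We obtain a constant $C_1$, independent of $\kappa$, such that
\begin{equation}\label{eq:two}
\E|\dd_1|^2\le(1-\kappa\sigma^2)|\dd_0|^2+C_1\sigma^2\ee_0^2,\qquad\E\,\ee_1^2\le C_1|\dd_0|^2+\tfrac14\ee_0^2 .
\end{equation}

Choose $\kappa=4C_1^2+1$, and let $V_k=|\dd_k|^2+4C_1\sigma^2\ee_k^2$. Then
\[
\E V_1\le(1-\sigma^2)|\dd_0|^2+2C_1\sigma^2\ee_0^2\le(1-\sigma^2)V_0 .
\]
All these estimates hold conditionally at each step $k<\zeta$. Thus $\E[|\dd_k|^2;k\le\zeta]\le Ce^{-\sigma^2k}\ee_0^2$. Iterating the second inequality in \eqref{eq:two} gives the same bound for $\ee_k$. Summing over $k$ gives the bound on $h$.

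It remains to bound $\ee_*$. Apply \eqref{eq:dstep} and Doob's inequality to the Doob decomposition of $\theta_{-k}\dd_k$. This yields
\[
\Big\|\sup_{k\le\zeta}|\dd_k|\Big\|_2\le|\dd_0|+C\sigma^2\sum_k\|\ee_k1_{k<\zeta}\|_2+C\Big(\sigma^2\sum_k\|\ee_k1_{k<\zeta}\|_2^2\Big)^{1/2}\le C\ee_0 .
\]
If $\eta_k$ is the value of $\eta$ at step $k$, then $\E\sup_{k<\zeta}\eta_k^2\le C\sigma^2\sum_k\E[\ee_k^2;k<\zeta]\le C\ee_0^2$. Iterating \eqref{eq:estep} gives $\ee_*\le C(\ee_0+\sup_{k<\zeta}|\dd_k|+\sup_{k<\zeta}\eta_k)$, which completes the proof.
\end{proof}

Let $n=\lceil T/\sigma^2\rceil$, where $T$ is fixed so large that Lemma \ref{lem:couple} gives $\|\ee_n1_{n\le\zeta}\|_2\le\ee_0/32$. Put
\[
M=\sup_{t\le n}\rho(X_t),\qquad S^*=T+1+|\ww_n|,
\]
so that $|S_n|\le S^*$. By Lemma \ref{lem:wind} and Jensen's inequality, we can fix $z_0>0$ such that
\begin{equation}\label{eq:z0}
\sup_{x\in U}\E_x\big[e^{2z_0S^*};M<\delta_*\big]\le4 .
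\end{equation}

\begin{lemma}\label{lem:soft}
Let $\psi:\R\to[0,1]$ be Lipschitz and vanish on $[\delta_1,\infty)$. Let $\Theta$ be either $e^{z_0S^*}$, or $e^{zS_n}$ with $|z|\le z_0$. For bounded Lipschitz $f:U\to\mathbb C$, the function $\mathcal Tf(x)=\E_x[\psi(M)\Theta f(X_n)]$ on $U$ satisfies
\[
\|\mathcal Tf\|_\infty\le2\|f\|_\infty,\qquad\Lip\mathcal Tf\le\tfrac1{16}\Lip f+C(1+\Lip\psi)\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:z0}. Write $\Xi(X)=\psi(M)\Theta f(X_n)$. By Girsanov's theorem, $\mathcal Tf(y)=\E[\mathcal Z_n\Xi(\tilde X)]$, where $\mathcal Z$ is the stochastic exponential of $-\int\langle h,dW\rangle$. We have $\int_0^n\|h\|_H^2\,dt\le C\sigma^2n\le C$ almost surely. So each moment of $\sup_{t\le n}\mathcal Z_t$ and of $\mathcal Z_n^{-1}$ is bounded. By Lemma \ref{lem:wind}, $\|\Xi(X)\|_3+\|\Xi(\tilde X)\|_3\le C\|f\|_\infty$. Burkholder's and H\"older's inequalities give
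\[
\|\mathcal Z_n-1\|_{3/2}\le C\Big\|\sup_{t\le n}\mathcal Z_t\Big\|_6\Big(\E\int_0^n\|h\|_H^2\,dt\Big)^{1/2}\le C\ee_0 .
\]
Hence $|\mathcal Tf(y)-\E\,\Xi(\tilde X)|\le C\|f\|_\infty\ee_0$.

It remains to bound $\E|\Xi(X)-\Xi(\tilde X)|$. The event $\{\ee_*>r_0\}$ has probability at most $C\ee_0^2$. By the Cauchy--Schwarz inequality, it contributes at most $C\|f\|_\infty\ee_0$.

Suppose now that $\ee_*\le r_0$. If either path leaves $U$ by time $n$, then both reach $\{\rho\ge\delta_1\}$, and both values of $\Xi$ vanish. Otherwise $n<\zeta$, and the paths stay within $\ee_*$ of each other on $[0,n]$. Joining the two phases by short geodesics shows that the values of $\ww_n$ differ by at most $C\ee_*$. The same then holds for $M$, $S_n$ and $S^*$. Therefore
\[
|\Xi(X)-\Xi(\tilde X)|\le e^{z_0S^*}\big(\ee_n\Lip f+C(1+\Lip\psi)\|f\|_\infty\ee_*\big),
\]
with $S^*$ evaluated on $X$. Conclude by the Cauchy--Schwarz inequality, \eqref{eq:z0}, Lemma \ref{lem:couple} and the choice of $T$.
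\end{proof}

\subsection{Killing at the Boundary}

The operators we need are
\[
Q_zf(x)=\E_x\big[e^{zS_n}f(X_n);M<\delta\big],\qquad x\in U,\quad|z|\le z_0 .
\]
With degenerate noise they need not preserve continuity. We therefore use functions that are approximated by Lipschitz functions, with the error measured by a suitable measure $\mathfrak m$.

Fix a Lipschitz $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,\delta_+]$ and to $0$ on $[\delta_1,\infty)$. Let
\[
\hat Qf(x)=\E_x\big[\chi(M)e^{z_0S^*}f(X_n)\big],\qquad\mathfrak m(f)=\sum_{j\ge0}4^{-j}\hat Q^jf(o).
\]
Since $\hat Q1\le2$, the measure $\mathfrak m$ on $U$ has mass at most $2$. For $f\ge0$,
\begin{equation}\label{eq:m}
\mathfrak m(\hat Qf)\le4\,\mathfrak m(f),\qquad Q_0^kf(o)\le\hat Q^kf(o)\le4^k\mathfrak m(f).
\end{equation}
Define a measure $\mathfrak n$ on $\R$, and the exceptional set, by
\begin{align*}
\mathfrak n(J)&=\int\E_x\big[e^{z_0S^*};M\in J\cap[\delta_-/2,\delta_1]\big]\,\mathfrak m(dx),\\
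\mathcal E_\sigma&=\big\{\delta:\mathfrak n([\delta-r,\delta+r])>r\text{ for some }r>0\big\}.
\end{align*}
None of these objects depends on $\delta$, $g$ or $u$.

\begin{lemma}\label{lem:exc}
For small $\sigma$, the set $\mathcal E_\sigma$ has Lebesgue measure at most $e^{-c/\sigma^2}$.
\end{lemma}

\begin{proof}
Let $K_0$ be a neighbourhood of $\Gamma$ interior to $\cD_{\delta_-/2}$. By Lemma \ref{lem:confine}, $\pr_x(X_n\notin K_0)\le e^{-c/\sigma^2}$ on $U$, and $\pr_x(M\ge\delta_-/2)\le e^{-c/\sigma^2}$ on $K_0$. By \eqref{eq:z0} and the Cauchy--Schwarz inequality, the first bound shows that $\mathfrak m(U\setminus K_0)$ is exponentially small in $\sigma^{-2}$. The second then shows that $\mathfrak n(\R)$ is too. The Hardy--Littlewood maximal inequality gives $|\mathcal E_\sigma|\le C\mathfrak n(\R)$.
\end{proof}

For bounded Borel $f:U\to\mathbb C$ and $0<s\le1$, let
\[
\mathcal K(f,s)=\inf\big\{\mathfrak m(f_2)+s(\Lip f_1+\Lip f_2)\ :\ |f-f_1|\le f_2\text{ everywhere on }U\big\}.
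\]
By truncation, we may require $\|f_1\|_\infty\le\|f\|_\infty$ and $\|f_2\|_\infty\le2\|f\|_\infty$. Put
\[
[f]=\sup_{0<s\le1}s^{-1/2}\mathcal K(f,s),\qquad\|f\|_\cF=\|f\|_\infty+[f].
\]
Each $\mathcal K(\cdot,s)$ is a seminorm bounded by $2\|\cdot\|_\infty$. Thus $[\,\cdot\,]$ is lower semicontinuous under uniform convergence, and $\cF=\{f:\|f\|_\cF<\infty\}$ is a Banach space. It contains the bounded Lipschitz functions, with $[f]\le\Lip f$.

From now on $\delta\in[\delta_-,\delta_+]\setminus\mathcal E_\sigma$.

\begin{lemma}\label{lem:hard}
For $|z|\le z_0$ we have $[Q_zf]\le\frac12[f]+C\|f\|_\infty$. The map $z\mapsto Q_z\in L(\cF)$ is holomorphic on $\{|z|<z_0\}$, and is bounded independently of $\sigma$.
\end{lemma}

\begin{proof}
Given $s$, let $r=c\sqrt s$, with $c$ so small that $[\delta-2r,\delta+r]\subset[\delta_-/2,\delta_1]$. Choose functions $\psi_1,\psi_2$ with values in $[0,1]$ and Lipschitz constant $1/r$, such that
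\[
0\le1_{(-\infty,\delta)}-\psi_1\le\psi_2\le1_{[\delta-2r,\delta+r]} .
\]
Note that $\psi_1\le\chi$. If $|f-f_1|\le f_2$, then $|Q_zf-f_1'|\le f_2'$, where
\[
f_1'(x)=\E_x\big[\psi_1(M)e^{zS_n}f_1(X_n)\big],\qquad f_2'(x)=\hat Qf_2(x)+\|f\|_\infty\E_x\big[\psi_2(M)e^{z_0S^*}\big].
\]
By \eqref{eq:m}, and because $\delta\notin\mathcal E_\sigma$, we have $\mathfrak m(f_2')\le4\mathfrak m(f_2)+2r\|f\|_\infty$. By Lemma \ref{lem:soft},
\[
\Lip f_1'+\Lip f_2'\le\tfrac1{16}(\Lip f_1+\Lip f_2)+Cr^{-1}\|f\|_\infty .
\]
Hence $\mathcal K(Q_zf,s)\le4\mathcal K(f,s/64)+C\sqrt s\,\|f\|_\infty$, which gives the stated inequality. Together with $\|Q_zf\|_\infty\le2\|f\|_\infty$, it gives the uniform bound.

A bounded map into a Banach space is holomorphic if its compositions with a separating family of continuous functionals are holomorphic \cite[Theorem 3.1]{AN}. Apply this to the functionals $Q\mapsto Qf(x)$ on $L(\cF)$.
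\end{proof}

Write $Q=Q_0$. As $Q$ contracts the supremum norm, Lemma \ref{lem:hard} gives
\begin{equation}\label{eq:LY}
\|Q^kf\|_\cF\le2^{-k}[f]+C_2\|f\|_\infty,
\end{equation}
with $C_2$ independent of $k$ and $\sigma$.

\begin{lemma}\label{lem:rank}
For every $\epsilon>0$ there is $k$ such that, for small $\sigma$, the rank-one projection
\[
\cP_*f=\frac{Q^kf(o)}{Q^{2k+1}1(o)}\,Q^{k+1}1
\]
satisfies $\|\cP_*\|_{L(\cF)}\le2C_2$ and $\|Q^{2k+1}-\cP_*\|_{L(\cF)}\le\epsilon$.
\end{lemma}

\begin{proof}
Let $\epsilon_k$ be the supremum of $|\E_\alpha f(Y_{kT})-\E_{\alpha'}f(Y_{kT})|$ over $\alpha,\alpha'\in\cS$ and $\|f\|_\infty\le1$. Since $Y$ has a continuous positive density, Doeblin's theorem gives $\epsilon_k\to0$.

Fix $k$, and let $K_0$ be as in Lemma \ref{lem:exc}. Theorem \ref{thm:limit} and Lemma \ref{lem:confine} give, as $\sigma\to0$,
\begin{equation}\label{eq:weak}
Q^kf(x)=\E_{\pi(x)}\,(f\circ\gamma\circ\theta_{kn})(Y_{kT})+o(1),
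\end{equation}
uniformly over $x\in K_0$ and over $f$ in any $\|\cdot\|_{BL}$-bounded set.

Now let $\|f\|_\cF\le1$ and fix $s\in(0,1]$. Choose $f_1,f_2$ with $|f-f_1|\le f_2$, $\|f_1\|_\infty\le1$, $\|f_2\|_\infty\le2$, $\mathfrak m(f_2)\le2\sqrt s$, and Lipschitz constants at most $2/\sqrt s$. For $x\in K_0$, \eqref{eq:weak} gives
\begin{align*}
|Q^kf(x)-Q^kf(o)|&\le|Q^kf_1(x)-Q^kf_1(o)|+Q^kf_2(x)+Q^kf_2(o)\\
&\le3\epsilon_k+2Q^kf_2(o)+o(1).
\end{align*}
By \eqref{eq:m}, $Q^kf_2(o)\le2\cdot4^k\sqrt s$. Since $s$ is arbitrary, the left side is at most $3\epsilon_k+o(1)$, uniformly in $f$ and $x$.

Uniformly over starting points in $U$, we have $X_n\in K_0$ with probability $1-o(1)$. So $F=Q^{k+1}f-Q^kf(o)\,Q1$ satisfies $\|F\|_\infty\le3\epsilon_k+o(1)$. By \eqref{eq:LY}, $[F]\le C$. Applying \eqref{eq:LY} to $F$ gives
\[
\big\|Q^{2k+1}f-Q^kf(o)\,Q^{k+1}1\big\|_\cF\le C(2^{-k}+\epsilon_k)+o(1),
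\]
with $C$ independent of $k$. Finally, $Q^{2k+1}1(o)\to1$ by \eqref{eq:survive}, and $\|Q^{k+1}1\|_\cF\le C_2$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:master} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{thm:master}]
Take $\epsilon$ small in terms of $C_2$, and take $k$ from Lemma \ref{lem:rank}. Put $\Delta=(2k+1)n$ and $\mathbf Q_z=Q_z^{2k+1}$. By Lemma \ref{lem:hard} and Cauchy's estimate, $\|\mathbf Q_z-\cP_*\|\le2\epsilon$ on a disc $|z|<z_1$ independent of $\sigma$.

The resolvent of $\cP_*$ is bounded in terms of $C_2$ outside the discs of radius $\frac14$ about $0$ and $1$. By a Neumann series, the same holds for $\mathbf Q_z$. Integrating around the two circles gives
\begin{equation}\label{eq:gap}
\mathbf Q_z^j=\Lambda_z^j\big(\cP_z+O(2^{-j})\big)\quad\text{in }L(\cF),\qquad|\Lambda_z-1|<\tfrac14,\qquad\|\cP_z-\cP_*\|\le C\epsilon .
\end{equation}
Here the eigenvalue $\Lambda_z$ and the rank-one projection $\cP_z$ are holomorphic in $z$, and the constants depend only on $C_2$. Also $|\Lambda_0|\le1$, since $Q$ contracts the supremum norm.

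Write $t=s+j\Delta$ with $0\le s<\Delta$. By the Markov property,
\begin{equation}\label{eq:markov}
\E_x\big[e^{zS_t}f(X_t);t<\tau\big]=\E_x\big[e^{zS_s}\,\mathbf Q_z^jf(X_s);s<\tau\big].
\end{equation}
Let $G(z)=\Lambda_z^{-j}\E_x[e^{zS_t};t<\tau]$. By \eqref{eq:gap} and Lemma \ref{lem:wind}, $G$ is holomorphic and uniformly bounded.

We claim that $|G(0)|\ge\frac12$ for $x\in K$ and small $\sigma$. Since $\cP_*1=(1+o(1))Q^{k+1}1$,
\[
G(0)=\pr_x\big(s+(k+1)n<\tau\big)+O(\epsilon+2^{-j})+o(1).
\]
The probability tends to $1$ by \eqref{eq:survive}. This proves the claim for $j$ larger than some fixed $j_0$. For $j\le j_0$, use $|G(0)|\ge\pr_x(t<\tau)\to1$.

Cauchy's estimate now gives $G(z)/G(0)=e^{O(|z|)}$ on a smaller disc $|z|<z_*$. This is \eqref{eq:master}, with $\lambda_\sigma(z)=(\sigma^2\Delta)^{-1}\log(\Lambda_z/\Lambda_0)$.
\end{proof}

Put $m_\sigma=\lambda_\sigma'(0)$ and $v_\sigma=\lambda_\sigma''(0)$. Differentiating the logarithm of \eqref{eq:master} at $z=0$ gives
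\begin{equation}\label{eq:cum}
\E_x^tS_t=\sigma^2t\,m_\sigma+O(1),\qquad\Var_x^tS_t=\sigma^2t\,v_\sigma+O(1).
\end{equation}
Let $\cA\omega$ denote $\cA$ applied to a local primitive of $\omega$, and let $m_*=P_*(g+u\cA\omega)$. By ellipticity and Schauder theory, there is $\varphi\in C^2(\cS)$ with $\cA\varphi+u\cA\omega+\bar g=m_*$. Identifying one-forms with tangent vectors, put
\begin{equation}\label{eq:mv}
v=\int_\cS\big\langle d\varphi+u\omega,\ \bar a\,(d\varphi+u\omega)\big\rangle\,dP_* .
\end{equation}
The measure $P_*$ has full support. Hence $v>0$ if $u\omega$ is not exact, and also if $u=0$ and $\bar g$ is not constant.

\begin{lemma}\label{lem:bias}
As $\sigma\to0$, we have $m_\sigma\to m_*$ and $v_\sigma\to v$. If $N,B,g$ are smooth and $\theta_\ell$ is the identity for some $\ell>0$, then $m_\sigma=m_*+O(\sigma^2)$.
\end{lemma}

\begin{proof}
Start at $o$ and fix $s>0$. By Theorem \ref{thm:limit}, $S_{s/\sigma^2}$ converges in law to $\int_0^s\bar g(Y_r)\,dr+u\int_{Y[0,s]}\omega$. Its moments converge too, by \eqref{eq:master}. By It\^o's formula, the limit is the sum of $m_*s$, a bounded term, and a martingale with variance $vs+o(s)$. Insert this in \eqref{eq:cum}, divide by $s$, and let $s\to\infty$. This proves the first claim.

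In the smooth case, use steps of length $\ell$. By \eqref{eq:max}, $Z=Z^x+\sigma Z'+O(\sigma^2)$ in each $L^p$, where
\[
Z'=\cI\big(DB(\phi_\cdot(x))\,D_w\Phi(x,0)Z^x\big).
\]
Under $W\mapsto-W$, $Z^x$ is odd and $Z'$ is even. Recall that $\E Z=0$. If $F(x,w)$ is smooth with bounded derivatives for $\|w\|\le r$, the terms of order $\sigma$ and $\sigma^3$ in its expansion therefore have mean zero. So
\begin{equation}\label{eq:even}
\E\big[F(x,\sigma Z);\sigma\|Z\|\le r\big]=F(x,0)+\tfrac12\sigma^2\,\E D_w^2F(x,0)[Z^x,Z^x]+O(\sigma^4).
\end{equation}

For small $r$, both $\varphi(\pi_\ell)-\varphi(\pi_0)+u\ww_\ell$ and $\int_0^\ell g(\pi_s)\,ds$ are functions of this kind, and the first vanishes at $w=0$. Thus the truncated mean increment of $S_t+\varphi(\pi_t)$ over one step is $\sigma^2(\ell m_*+\Upsilon(x))+O(\sigma^4)$, with $\Upsilon$ smooth. The group $\G_\ell$ is trivial, so on $\Gamma$ we have $\Upsilon=\ell(\cA\varphi+u\cA\omega+\bar g-m_*)=0$.

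By Lemma \ref{lem:iso}, the series $\Psi=\sum_{k\ge0}\Upsilon\circ\phi_{k\ell}$ therefore converges near $\Gamma$ with all derivatives, and $\Psi\circ\phi_\ell-\Psi=-\Upsilon$. Apply \eqref{eq:even} also to $\Psi(X_\ell)$. We find that the truncated mean increment of
\[
S_t+\varphi(\pi_t)+\sigma^2\Psi(X_t)
\]
is $\sigma^2\ell m_*+O(\sigma^4)$.

Start at $o$ and sum up to $t=\ell\lceil\sigma^{-4}\rceil$. The probability that a truncation takes effect, or that $X$ leaves a small neighbourhood of $\Gamma$, is at most $e^{-c/\sigma^2}$. This event is negligible, because $\E_o^tS_t^2$ is polynomially bounded in $1/\sigma$ by \eqref{eq:cum}. Hence $\E_o^tS_t=\sigma^2tm_*+O(1)$. Comparison with \eqref{eq:cum} gives $m_\sigma-m_*=O(\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\cP_0$ has rank one and $\cP_01\ne0$, we can write $\cP_0f=\nu_\sigma(f)\cP_01$. Apply \eqref{eq:markov} with $z=0$ to $f-\nu_\sigma(f)$, and use $|G(0)|\ge\frac12$. This gives the estimate (i). It shows that the conditional laws are Cauchy in the bounded Lipschitz metric, so $\nu_\sigma$ acts on Lipschitz functions as a probability measure on $\overline\cD$.

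Take $u=0$, so that $S_t=\sigma^2tL_t(g)$. By \eqref{eq:cum}, $\E_x^tL_t(g)\to m_\sigma$ as $t\to\infty$. Hence $P_\sigma(g)=m_\sigma$ defines a probability measure on $\cS$. By Theorem \ref{thm:master}, the centred functional $\hat S_t=S_t-\sigma^2tm_\sigma$ satisfies
\begin{equation}\label{eq:centred}
\E_x^te^{z\hat S_t}=\exp\big(\tfrac12\sigma^2tv_\sigma z^2+O(\sigma^2t|z|^3+|z|)\big),\qquad|z|\le z_*/2 .
\end{equation}
Markov's inequality with $z=\pm c\epsilon$ gives (ii) for $\epsilon\le2$. For $\epsilon>2$ the event is empty.

For (iii), we may assume $v_\sigma\ge v/2$ and $\sigma^2t\ge1$. By \eqref{eq:centred}, for $|\xi|\le c\sqrt{\sigma^2t}$ the characteristic function of $\hat S_t/\sqrt{\sigma^2tv_\sigma}$ differs from $e^{-\xi^2/2}$ by at most $C(|\xi|+|\xi|^3)e^{-\xi^2/4}/\sqrt{\sigma^2t}$. Esseen's smoothing inequality gives (iii). Part (iv) is Lemma \ref{lem:bias}.
\end{proof}

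\subsection{Speed \& Phase Diffusion on a Circle}

\begin{proof}[Proof of Corollary \ref{D}]
Take $g=0$, $u=1$ and $\omega=d\alpha$. Then $S_t=\overline\pi_t-\overline\pi_0-c_0t$, $\cA\omega=\mathcal V$ and $v>0$. By \eqref{eq:cum} the speed exists and equals $c_0+\sigma^2m_\sigma$. Lemma \ref{lem:bias} gives its expansion.

By \eqref{eq:gap}, the ratio $\pr_x((j+1)\Delta<\tau)/\pr_x(j\Delta<\tau)$ equals $\Lambda_0+O(2^{-j})$. By \eqref{eq:survive}, $\Lambda_0\to1$ as $\sigma\to0$. So rounding $t$ up to a multiple $J\Delta$ changes $\pr_x^t$ by $o(1)$ in total variation, and we may assume $t=J\Delta$.

Cut $[0,t]$ into consecutive intervals of lengths $j_1\Delta,\dots,j_q\Delta$, and let $\hat S^{(l)}$ be the increment of $\hat S$ over the $l$th. The Markov property and \eqref{eq:gap}, applied to $\mathbf Q_{z_1}^{j_1}\cdots\mathbf Q_{z_q}^{j_q}1(x)$, give
\[
\E_x^t\exp\sum_lz_l\hat S^{(l)}=\Big(1+O\big(\max_l|z_l|+2^{-\min_lj_l}\big)\Big)\prod_l\exp\big(\sigma^2\Delta\,j_l\,(\lambda_\sigma(z_l)-m_\sigma z_l)\big).
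\]
Taking $z_l=i\xi_l/\sqrt{\sigma^2t}$ shows that the finite-dimensional distributions converge to those of a Brownian motion with variance $v$.

Next take $q=3$, $z_1=z_3=0$ and $z_2=\pm c/\sqrt{j_2}$. This gives $\E_x^t|\hat S^{(2)}|^4\le Cj_2^2$, so the rescaled linear interpolation of $(\hat S_{j\Delta})_j$ is tight. By Lemma \ref{lem:wind} and the bound $\|\mathbf Q_0^j1\|_\infty\le C\Lambda_0^j$, the oscillation of $\hat S$ over any one block has bounded fourth moment under $\pr_x^t$. The largest of the $J$ oscillations is thus $O(J^{1/4})$ in probability, which is negligible. This proves the invariance principle.

Finally, let $\cD$ be any admissible set. For large $L$, the Lipschitz function
\begin{equation}\label{eq:rho}
\rho(x)=1-\min\{1,L\dist(x,E\setminus\cD)\}+\dist(x,\cD)
\end{equation}
vanishes on $\Gamma$. Moreover $\cD_1=\cD$, and $\cD_{\delta_*}$ is admissible for some $\delta_*>1$. Take $\delta_-=1$, and for each $\sigma$ choose a non-exceptional $\delta$. Conditioning on survival in $\cD_\delta\supset\cD$ changes the probability of any event by at most $\pr_x(\tau\le t)$, where $\tau$ is the exit time from $\cD$. This proves the last claim.
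\end{proof}

The last step also transfers Theorem \ref{C}(ii) and (iii) to every admissible domain, without conditioning, at the cost of an additional error $\pr_x(\tau\le t)$.

\appendix
\section{Sharpness of Theorem \ref{C}}\label{app}

In the plane, use polar coordinates $(1+y,\alpha)$ with unit vectors $\mathbf e_r,\mathbf e_\alpha$. For $|y|<\frac34$ consider
\[
dX=-y\,\mathbf e_r\,dt+\sigma\,\mathbf e_r\,dW^1+\sigma(1+y)\sqrt{1+y^2\cos\alpha}\;\mathbf e_\alpha\,dW^2,
\]
and extend the coefficients smoothly to $\R^2$. The unit circle is a stable manifold of fixed points. Here $\pi=\alpha$, $\cA=\frac12\partial_\alpha^2$, and $P_*$ is uniform.

\medskip\noindent\emph{The order $\sigma^2$ is attained.}
Up to martingale terms, It\^o's formula gives
\begin{align*}
d(\cos\alpha)&=-\tfrac12\sigma^2\big(\cos\alpha+y^2\cos^2\alpha\big)\,dt,\\
d(y^2\cos^2\alpha)&=\big(-2y^2\cos^2\alpha+\sigma^2\cos^2\alpha+O(\sigma^2|y|)\big)\,dt .
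\end{align*}
Start on the circle and average up to $t=\sigma^{-5}$. By Lemma \ref{lem:confine}, exit has exponentially small probability, and $\sup_{s\le t}|y_s|\to0$ in probability. Hence
\[
\E_o^tL_t(\cos)=-\tfrac12\sigma^2\,\E_o^tL_t(\cos^2)+o(\sigma^2)=-\tfrac14\sigma^2+o(\sigma^2).
\]
By \eqref{eq:cum}, $P_\sigma(\cos)-P_*(\cos)=-\frac14\sigma^2+o(\sigma^2)$. By Theorem \ref{C}(iii), the fluctuations of $L_t(\cos)$ have size $(\sigma^2t)^{-1/2}$. So the central limit theorem centred at $P_*$ holds if and only if $\sigma^6t\to0$.

\medskip\noindent\emph{The exceptional set is needed.}
Add a noiseless coordinate with $\dot\xi=-\xi$, and let
\[
\cD=\big\{|y|<\tfrac14,\ |\xi|<1\big\}\cup\bigcup_{k\ge1}\big\{|y|<\tfrac12,\ e^{-2k-1}<\xi<e^{-2k}\big\}.
\]
This set is admissible, and it equals $\cD_1$ for the function $\rho$ in \eqref{eq:rho}. Start from $y=0$ and $\xi=e^{-1}$, which is an interior initial condition. The constraint is then $|y|<\frac12$ for $t\in(2k-1,2k)$, and $|y|<\frac14$ at all other times.

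At integer times, the conditional law of $X_t$ is carried by $\{|y|<\frac14\}$. At the times $2k-\frac12$, it gives $\{|y|>\frac13\}$ a mass bounded below independently of $k$. This follows from the Markov property at time $2k-1$ and the ellipticity of the planar diffusion. Thus for every $\sigma>0$ the conditional law has no limit as $t\to\infty$, and Theorem \ref{C}(i) fails at $\delta=1$.

\end{document}
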